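\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}

\newcommand{\wick}[1]{\text{:}#1\text{:}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Local Thermal Equilibrium in Extended Regions of Flat and Curved Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
States of local thermal equilibrium (LTE) are constructed for the Klein Gordon field in open regions of arbitrary globally hyperbolic spacetimes. It is shown that every spacelike Cauchy surface has a neighbourhood in which a quasi-free Hadamard state is in LTE with respect to the thermal energy tensor, all Wick powers and the trace-free balanced derivatives of all orders. The temperature and its normal derivative can be prescribed freely on the surface, so the known evolution equation for the temperature is the only constraint on it. If the trace of the thermal energy tensor is left out, LTE states exist in the whole region between any two Cauchy surfaces. An example shows that this omission is necessary, and that traces of fourth order cannot be included even on a single Cauchy surface. In Minkowski spacetime, Solveen's model-independent existence theorem is extended to countably many observables under a growth condition.
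\end{abstract}

\renewcommand\abstractname{Mathematics Subject Classification (2020)}
\begin{abstract}
81T20, 81T28, 35L05
\end{abstract}

\section{Introduction}

Following Buchholz, Ojima and Roos \cite{BOR}, a state of a quantum field is said to be in local thermal equilibrium (LTE) at a point if chosen ``thermal observables'' at that point cannot tell it from a mixture of KMS states. The notion was carried over to curved spacetime in \cite{BS,SV,Sol10}. A temperature \emph{field} requires LTE throughout an open region, and one would like to know whether such states exist when the spacetime has no symmetries.

Solveen \cite{Sol10} proved two existence results for finite sets of thermal observables. In Minkowski spacetime he obtained LTE in compact regions, provided that the observables obey no equation of state. In curved spacetime he obtained LTE at one point, under an unboundedness assumption. For the basic example, the set $\T^{(2)}$ consisting of the unit, the Wick square and the thermal energy tensor of the Klein Gordon field \cite{SV}, the assumption was only partly verified there. He asked for extensions to infinitely many observables, to non-compact regions, and to open regions of curved spacetime.

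Later he showed that finite sets of Wick powers without derivatives admit LTE states in compact regions of any spacetime \cite{Sol12}; see also \cite{SolThesis}. The thermal energy tensor is harder to include, because its trace obeys an equation of state. This forces the expected Wick square to solve a wave equation \emph{exactly} \cite{Sol10,Sol12}. To our knowledge, $\T^{(2)}$-thermal states in open regions have been found only on highly symmetric backgrounds; see \cite{Buc,GPV,Sol12} and the reviews \cite{Ver,Gra}.

In section \ref{Mink} we extend the model-independent result of \cite{Sol10} to countably many observables and unbounded regions, and we study the thermal expectation values of the free field. Section \ref{Obs} describes the observables in curved spacetime. In section \ref{Slab} we construct states which are in LTE between any two Cauchy surfaces, with respect to all Wick powers and all trace-free balanced derivatives. Our main result, Theorem \ref{Main} in section \ref{Near}, adds the full thermal energy tensor: near any spacelike Cauchy surface, \emph{every} positive solution of the wave equation just mentioned is the Wick square of an LTE state. The geometry, the mass and the curvature coupling are arbitrary. We then use the Einstein static universe to show the limits of both theorems. Two lemmas on the wave equation are proved in an appendix.

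\section{Infinitely Many Thermal Observables on Minkowski Spacetime}\label{Mink}

We use two facts about Fr\'echet spaces \cite[Ch.\ 26]{MV}. First, a continuous linear surjection between them is open, and every compact subset of its range is the image of a compact set. Second, a linearly independent sequence of continuous functionals defines a surjection onto $\R^{\mathbb N}$ if, for each continuous seminorm, the linear combinations bounded by a multiple of it form a finite-dimensional space (Eidelheit's theorem).

Consider first the model-independent setting of \cite{BOR,Sol10}. There is a $*$-algebra $\mathcal A$ and a convex set $\mathcal S$ of states in which pointlike fields can be evaluated. For each $\beta$ in the open forward cone $V^+$ there is a translation invariant KMS state $\omega_\beta$, weakly continuous in $\beta$. Let $\phi_0=\mathbbm 1,\phi_1,\dots$ be finitely or countably many thermal observables, with thermal functions $\Phi_i(\beta)=\omega_\beta(\phi_i(0))$. Fix a closed set $B\subset V^+$ and continuous weights $1\le W_1\le W_2\le\dots$ on $B$. Let $\mathfrak M$ be the Fr\'echet space of signed measures $\sigma$ on $B$ for which all the norms $\int W_N\,d|\sigma|$ are finite.

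\begin{condition}\label{Growth}
Each function $\beta\mapsto\omega_\beta(a)$, $a\in\mathcal A$, is $O(W_N)$ on $B$ for some $N$, and the mixtures of KMS states with probability measures in $\mathfrak M$ lie in $\mathcal S$. The $\Phi_i$ are linearly independent on $B$, and for each $N$ their linear combinations of size $O(W_N)$ form a finite-dimensional space.
\end{condition}

For finitely many observables, compact $B$ and $W_N=1$, this is the hypothesis of \cite[Proposition 2]{Sol10}. That result is thus a special case of the following one, whose proof uses the same device to make signed measures positive.

\begin{proposition}\label{Flat}
Assume Condition \ref{Growth}. Let $\omega_0\in\mathcal S$, and let $\mathcal O\subset\R^4$ be any set on which each function $\omega_0(\phi_i(x))$ is bounded. Then there is a positive $\tau\in\mathfrak M$ such that the state
\[
\omega=(1+\tau(B))^{-1}\Bigl(\omega_0+\int d\tau(\beta)\,\omega_\beta\Bigr)
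\]
is in LTE in $\mathcal O$: for each $x\in\mathcal O$ there is a probability measure $\rho_x\in\mathfrak M$ with $\omega(\phi_i(x))=\int\Phi_i\,d\rho_x$ for all $i$.
\end{proposition}

\begin{proof}
Let $L_i\geq1$ bound $|\omega_0(\phi_i(x))|$ on $\mathcal O$. The map $\sigma\mapsto(\int\Phi_j\,d\sigma)_j$ is surjective, by Eidelheit's theorem if the family is infinite. The vectors $(2^iL_i\delta_{ij})_j$ lie in a compact set, since they tend to zero in the product topology. Hence there are $\sigma_i\in\mathfrak M$ with $\int\Phi_j\,d\sigma_i=\delta_{ij}$ such that the measures $2^iL_i\sigma_i$ form a bounded set. The series $\tau=\sum_iL_i|\sigma_i|$ and $\sigma_x=\sum_i\omega_0(\phi_i(x))\sigma_i$ converge in $\mathfrak M$, and $\sigma_x+\tau\ge0$. Take $\rho_x=(1+\tau(B))^{-1}(\sigma_x+\tau)$.
\end{proof}

The thermal parameters of $\omega$ vary in $\mathcal O$ whenever some $\omega_0(\phi_i(x))$ does.

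\quad

In a general curved spacetime there are no KMS states to mix with, and we shall need more precise information on thermal expectation values. From now on we consider the free scalar field of mass $m\ge0$ and its quasi-free KMS states. Write $\beta=u/T$, with $T>0$ and $u$ in the future unit hyperboloid $\mathbb H$. The balanced derivative $\epsilon_k$ of even order $k$, whose definition is recalled in section \ref{Obs}, has the thermal function \cite{BOR}
\begin{equation}\label{Planck}
\omega_\beta(\epsilon_k)=\frac1{(2\pi)^3}\int\frac{d^3p}{p^0}\,\frac{p^{\otimes k}}{e^{\beta\cdot p}-1}\,,\qquad p\cdot p=m^2.
\end{equation}
Throughout, $k$ and $N$ now denote even integers. Let $\mathcal H_k$ be the space of trace-free symmetric tensors of rank $k$, and let $p^{[k]}$ be the trace-free part of $p^{\otimes k}$. By rotation invariance, the trace-free part of \eqref{Planck} is $c_k(T)\,u^{[k]}$. The function $c_k$ is smooth, and contraction with a null vector shows that it is positive. Moreover, $c_0$ is an increasing diffeomorphism of $(0,\infty)$. For $m=0$ it is $T^2/12$.

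Let $C_k\subset\mathcal H_k$ be the closed convex cone generated by the $p^{[k]}$ with $p$ null. These tensors span $\mathcal H_k$, since the Lorentz group acts irreducibly on it. Let $D_N$ be the convex hull of $\{(u^{[2]},u^{[4]},\dots,u^{[N]})\,|\,u\in\mathbb H\}$, and define the open sets
\[
\Omega_N=\bigl\{\bigl(c_0(T),c_2(T)d_2,\dots,c_N(T)d_N\bigr)\;\big|\;T>0,\ (d_2,\dots,d_N)\in\inter D_N\bigr\}.
\]
We put $\Omega_0=(0,\infty)$ and $C_0=[0,\infty)$. The next lemma is a relative of the fact that sufficiently fast growing sequences are moment sequences \cite{Boas}.

\begin{lemma}\label{Moments}
\emph{(a)} Let $Z\subset\Omega_{N-2}\times\mathcal H_N\times\inter C_N$ be compact (the first factor is absent if $N=0$). There is $A>0$ such that $(a,e+Ab+c)\in\Omega_N$ for all $(a,e,b)\in Z$ and all $c\in C_N$.

\emph{(b)} Suppose that $(c_0(T),e_2,\dots,e_N)\in\Omega_N$ for every $N$. Then there is a probability measure $\nu$ on $\mathbb H$, with finite moments of all orders, such that $e_k=c_k(T)\int u^{[k]}\,d\nu$ for all $k\geq2$.
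\end{lemma}

\begin{proof}
(a) The case $N=0$ is clear. For $N\ge2$, we divide by the $c_k(T)$ and so replace $\Omega_N$ by $\inter D_N$. If the claim fails, there are $(a_j,e_j,b_j)\in Z$, $c^{(j)}\in C_N$ and linear functionals $(f_j,g_j)$ of norm one with
\begin{equation}\label{Sep}
f_j(d')+g_j(d'')\ge f_j(a_j)+g_j(e_j+j\,b_j+c^{(j)})\qquad\text{for all }(d',d'')\in D_N .
\end{equation}
Insert the point of $D_N$ given by $u$, and let $u$ tend to infinity in a null direction. The component of rank $N$ grows fastest, so $g_j\ge0$ on $C_N$. Since the $b_j$ stay in a compact subset of $\inter C_N$, we get $g_j(b_j)\ge\eta|g_j|$ with a fixed $\eta>0$. Now \eqref{Sep} at one fixed point shows that $j|g_j|$ is bounded.

Drop the non-negative term $g_j(jb_j+c^{(j)})$ from \eqref{Sep} and pass to a convergent subsequence. This gives a functional $f$ of norm one with $f\ge f(a)$ on $D_{N-2}$, where $a\in\inter D_{N-2}$, which is impossible. (For $N=2$ there is no $f_j$, and $g_j\to0$ is already a contradiction.)

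(b) For each $N$ there is a finitely supported probability measure $\nu_N$ which satisfies the equations for $k\le N$. For $\ell=(1,\vec n)$ with $|\vec n|=1$ one has $u^{[k]}(\ell,\dots,\ell)=(u\cdot\ell)^k$, and the average of this over $\vec n$ is at least $(u^0)^k$. So $\int(u^0)^kd\nu_N$ is bounded in $N$ for each $k$. Thus the $\nu_N$ are tight and all polynomials are uniformly integrable. Any weak limit point will do.
\end{proof}

\section{Thermal Observables of the Scalar Field in Curved Spacetime}\label{Obs}

Let $(M,g)$ be a four-dimensional, oriented and time-oriented globally hyperbolic spacetime of signature $(+,-,-,-)$. We fix a global Lorentz frame and use it to identify tensors at any point with tensors on Minkowski spacetime. The field equation is
\[
P\phi=(\Box+m^2+\xi R)\phi=0,\qquad m\ge0,\ \xi\in\R .
\]
Quasi-free Hadamard states exist on every such spacetime; see \cite{Ger} for this and other standard facts about them.

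For a smooth symmetric function $w$ defined near the diagonal of $M\times M$, put $[w](x)=w(x,x)$ and define symmetric tensor fields by
\begin{equation}\label{Balanced}
\epsilon_k[w](\zeta,\dots,\zeta)=\Bigl(\frac i2\Bigr)^k\partial_s^k\,w(\exp_xs\zeta,\exp_x(-s\zeta))\Big|_{s=0},\qquad\zeta\in T_xM .
\end{equation}
The corresponding expressions of odd order vanish. The \emph{balanced derivatives} are given by $\omega(\epsilon_k)=\epsilon_k[\omega_2-H]$, where $\omega_2$ is the two-point function and $H$ is the Hadamard parametrix \cite{HW,Mor,SV}. Thus $\epsilon_0=\wick{\phi^2}$, whose expectation value we call $\theta_\omega$, and $\epsilon_2$ is the thermal energy tensor
\[
\epsilon_{\mu\nu}=-\wick{\phi\nabla_\mu\nabla_\nu\phi}+\tfrac14\nabla_\mu\nabla_\nu\wick{\phi^2}\,.
\]
The trace-free part of $\epsilon_k$ is denoted by $\epsilon_k^\circ$.

Our existence theorems leave room for the usual ambiguities. State-independent smooth tensors may be added to the $\epsilon_k$, and we take them to be such that all expectation values vanish in the Minkowski vacuum. One may also add to \eqref{Balanced} curvature terms which are linear in $w$ and contain fewer than $k$ derivatives of it; for $k=2$ we allow a tensor times $[w]$. The field equation then gives
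\begin{equation}\label{Trace}
g^{\mu\nu}\omega(\epsilon_{\mu\nu})=\bigl(\tfrac14\Box+m^2+V\bigr)\theta_\omega+U ,
\end{equation}
with smooth state-independent functions $U$ and $V$. One has $V=\xi R$ for the tensor used in \cite{SV,Sol10}, and $U=V=0$ for that of \cite{Sol12}. As in \cite{Sol12}, the higher Wick powers are renormalized consistently with the Wick square. In quasi-free states the odd ones then vanish, and
\begin{equation}\label{Gauss}
\omega(\wick{\phi^{2n}})=(2n-1)!!\;\theta_\omega^{\,n}.
\end{equation}

\begin{definition}[\cite{Sol10}]
Given a set $\T$ of thermal observables, a Hadamard state is \emph{$\T$-thermal in $\mathcal O\subset M$} if for each $x\in\mathcal O$ there is a mixture $\int d\rho_x(\beta)\,\omega_\beta$ of Minkowski KMS states which reproduces the expectation values at $x$ of all components of all members of $\T$.
\end{definition}

We consider the sets
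\[
\T^{(2)}=\{\mathbbm 1,\wick{\phi^2},\epsilon_2\},\qquad
\T^\circ=\{\mathbbm 1\}\cup\{\wick{\phi^n}\}_{n\ge1}\cup\{\epsilon_k^\circ\}_{k\ge2},\qquad
\T^\infty=\T^\circ\cup\T^{(2)} .
\]
By \eqref{Planck}, the reference states obey the equation of state $g^{\mu\nu}\omega(\epsilon_{\mu\nu})=m^2\theta_\omega$. As noted in \cite{Sol10}, the function $\theta=\theta_\omega$ of a $\T^{(2)}$-thermal state must therefore satisfy the \emph{temperature equation}
\begin{equation}\label{TempEq}
\bigl(\tfrac14\Box+V\bigr)\theta=-U .
\end{equation}
Write $\ee_N(\omega)=(\theta_\omega,\omega(\epsilon_2^\circ),\dots,\omega(\epsilon^\circ_N))$, and define $\ee_N[w]$ likewise. Lemma \ref{Moments}(b), \eqref{Trace} and \eqref{Gauss} yield:

\begin{observation}\label{Criterion}
Let $\omega$ be a quasi-free Hadamard state with $\ee_N(\omega)(x)\in\Omega_N$ for all $N$. Then $\omega$ is $\T^\circ$-thermal at $x$, with $\rho_x$ concentrated at the single temperature $T=c_0^{-1}(\theta_\omega(x))$. If \eqref{TempEq} holds at $x$, then $\omega$ is $\T^\infty$-thermal at $x$. For any finite subset of these observables, $\rho_x$ can be taken to have finite support.
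\end{observation}

\quad

We shall modify states by adding smooth terms to their two-point functions. Let $X$ be the Fr\'echet space of real, smooth, symmetric functions on $M\times M$ which solve the field equation in each variable. We write $w\ge0$ if $w(f,f)\ge0$ for all real test functions $f$. If $\omega$ is a quasi-free Hadamard state and $w\ge0$, then $\omega_2+w$ defines another such state, called $\omega+w$, and $\ee_N(\omega+w)=\ee_N(\omega)+\ee_N[w]$.

Let $\Sigma$ be a smooth spacelike Cauchy surface. By \cite{BeSa} we may take $M=\R\times\Sigma$ and $g=g_{00}\,dt^2-g_t$, where all level sets of $t$ are Cauchy surfaces and $\Sigma=\{t=0\}$. Put $M_\delta=\{|t|\le\delta\}$. An element $w\in X$ is determined by its four Cauchy data $w_{ij}=\partial_t^i\partial_{t'}^jw|_{\Sigma\times\Sigma}$, $i,j\in\{0,1\}$. For $K\subset\Sigma$, let $X(K)$ consist of those $w$ whose data have compact support in $K\times K$. They vanish outside $J(K)\times J(K)$, where $J=J^+\cup J^-$.

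A \emph{cube} is a relatively compact open set $Q\subset\Sigma$ with coordinates $y\in(-\pi,\pi)^3$. We fix a locally finite cover of $\Sigma$ by cubes $Q_1,Q_2,\dots$ and a partition of unity $\chi_n\in C_0^\infty(Q_n)$. The closed sets $J(\overline Q_n)$ form a locally finite cover of $M$, because $J(K)\cap\Sigma$ is compact for compact $K\subset M$.

\section{Local Equilibrium between Two Cauchy Surfaces}\label{Slab}

The role of the KMS states in Proposition \ref{Flat} is now taken by incoherent radiation of high frequency $\lambda$. The following consequence of Egorov's theorem is proved in the appendix.

\begin{lemma}\label{Radiation}
For each $n$ there are a compact $K\subset Q_n$ and elements $\gamma_{n,\lambda}\ge0$ of $X(K)$, $\lambda\ge1$, with these properties.
\begin{enumerate}
\item[(i)] The $C^r$-norm of the Cauchy data is $O(\lambda^{r+2})$ for each $r$.
\item[(ii)] The functions $[\gamma_{n,\lambda}]$, $\lambda\geq1$, form a bounded subset of $C^\infty(M)$.
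\item[(iii)] For each $k\geq0$, $\lambda^{-k}\epsilon_k^\circ[\gamma_{n,\lambda}]$ converges locally uniformly, as $\lambda\to\infty$, to a function $b_{n,k}:M\to C_k$. If some null geodesic through $x$ meets $\Sigma$ at a point where $\chi_n\ne0$, then $b_{n,k}(x)\in\inter C_k$.
\end{enumerate}
\end{lemma}

Thus $\lambda^{-k}\gamma_{n,\lambda}$ shifts the observable of order $k$ and hardly affects those of lower order. This allows us to treat the orders one after another.

\begin{lemma}\label{Heating}
Let $F\subset M$ be closed, with all the sets $F_n=F\cap J(\overline Q_n)$ compact. Let $\omega$ be a Hadamard state with $\theta_\omega>0$ on $F$. Let $z_{n,\lambda}=\gamma_{n,\lambda}-r_{n,\lambda}$, where for each $n$ the $r_{n,\lambda}$ form a bounded subset of $X(\overline Q_n)$. Then there are $0<\mu_{n,k}\le2^{-k}$ and $\lambda_{n,k}\geq1$ such that
\[
z=\sum_n\sum_{k\ge2}\mu_{n,k}\,z_{n,\lambda_{n,k}}
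\]
converges in $X$, and $\ee_N(\omega)+\ee_N[z]\in\Omega_N$ on $F$ for every $N$.
\end{lemma}

\begin{proof}
We choose the terms by induction on $k$, in such a way that after step $N$ the total value of $\ee_N$ lies in $\Omega_N$ on $F$. For $N=0$ this is the hypothesis. Let $d_N(x)>0$ be the distance of that value from the complement of $\Omega_N$; it is continuous on $F$.

At the beginning of step $k$, write the current value of $\ee_k$ as $(a(x),e(x))$, with $a(x)\in\Omega_{k-2}$. Every inextendible null geodesic meets $\Sigma$, so the continuous function $b=\sum_nb_{n,k}$ takes values in $\inter C_k$. Let $A_n$ be the constant of Lemma \ref{Moments}(a) for the values of $(a,e,b)$ on $F_n$. Given $x\in F$, choose among the finitely many $n$ with $x\in F_n$ one for which $A_n$ is smallest. Then $\sum_{n'}A_{n'}b_{n',k}(x)\in A_nb(x)+C_k$. Consequently
\begin{equation}\label{Ideal}
\Bigl(a,\;e+\sum_nA_nb_{n,k}\Bigr)\in\Omega_k\quad\text{on }F .
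\end{equation}
Let $d(x)>0$ be the distance of this point from the complement of $\Omega_k$.

Consider $v=A_n\lambda^{-k}z_{n,\lambda}$. By Lemma \ref{Radiation}, $\ee_k[v]\to(0,A_nb_{n,k})$ uniformly on $F_n$, and both sides vanish on $F\setminus F_n$. Choose $\lambda=\lambda_{n,k}$ so large that $\mu_{n,k}:=A_n\lambda^{-k}\le2^{-k}$, that the data of $v$ have $C^{k-3}$-norm at most $2^{-k}$ if $k\ge4$, and that on $F$
\[
|\ee_k[v]-(0,A_nb_{n,k})|<2^{-n}d,\qquad|\ee_N[v]|<2^{-n-k}d_N\quad\text{for all }N<k .
\]
The first inequality and \eqref{Ideal} complete step $k$.

For fixed $n$, the sum over $k$ converges in $X$ by the bounds on the data. The sum over $n$ is locally finite. By the second inequality, all steps after step $N$ together change $\ee_N$ by less than $d_N$.
\end{proof}

\begin{theorem}\label{SlabThm}
For any two Cauchy surfaces $\Sigma_1,\Sigma_2$ there is a quasi-free Hadamard state which is $\T^\circ$-thermal in $J^+(\Sigma_1)\cap J^-(\Sigma_2)$. In particular, $\T^\circ$-thermal states exist for every compact region.
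\end{theorem}

\begin{proof}
The set $F=J^+(\Sigma_1)\cap J^-(\Sigma_2)$ is closed, and the $F_n$ are compact. Start with any quasi-free Hadamard state. The step of the preceding proof, carried out for $k=0$ with $r_{n,\lambda}=0$ and without the smallness requirements on $\mu_{n,0}$ and the data, adds a positive element of $X$ which makes the Wick square positive on $F$. Now apply Lemma \ref{Heating} with $r_{n,\lambda}=0$. Then $z\ge0$, and Observation \ref{Criterion} applies.
\end{proof}

\section{Local Equilibrium States with Prescribed Temperature}\label{Near}

To include the trace of $\epsilon_2$, we have to control $\theta_\omega$ exactly in an open set while keeping $\omega$ positive. If positivity is ignored, this is a linear problem. It is solved by the next lemma, which is proved in the appendix.

\begin{lemma}\label{Diagonal}
Let $K,K'$ be compact subsets of a cube, with $K\subset\inter K'$. For all sufficiently small $\delta>0$, every real $h\in C^\infty(M_\delta)$ supported in $[-\delta,\delta]\times K$ equals $[w]|_{M_\delta}$ for some $w\in X(K')$.
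\end{lemma}

The elements $w$ which occur here form a closed subspace of $X(K')$, and bounded sets of such $h$ are relatively compact. By the facts recalled in section \ref{Mink}, the map $w\mapsto h$ is open, and bounded sets of functions $h$ can be lifted to bounded subsets of $X(K')$.

We turn to positivity. For a cube $Q$ and $w\in X(Q)$, let $\|w\|$ be the sum of the absolute values of the Fourier coefficients of its four Cauchy data on $Q\times Q$. Part (b) of the next lemma says that one fixed positive term compensates for the whole unit ball of this weak norm, as long as only the diagonal matters.

\begin{lemma}\label{Margin}
Let $K$ be a compact subset of a cube $Q$.

\emph{(a)} For each bounded set $\mathcal B\subset X(K)$ there is $w_*\ge0$ in $X(Q)$ with $\pm w\le w_*$ for all $w\in\mathcal B$.

\emph{(b)} There are $\delta>0$ and $w_*\ge0$ in $X(Q)$ such that for each $w\in X(K)$ with $\|w\|\le1$ there is $v\in X(Q)$ with $v\ge-w_*$ and $[v]=[w]$ on $M_\delta$.
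\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(Q)$ equal to one on $K$. Consider the solutions with data $(\chi e^{ip\cdot y},0)$ or $(0,\chi e^{ip\cdot y})$, $p\in\mathbb Z^3$. By geometrical optics \cite{Lax}, each is a sum of two solutions with data supported in $\supp\chi$, which on a fixed slab $M_\delta$ have the form $ae^{iS}$. Here $S$ is real and the amplitudes $a$ lie in a bounded subset of $C^\infty(M_\delta)$; the errors of the asymptotic construction are $O(|p|^{-\infty})$ and are absorbed in $a$. Call all these solutions $e_\alpha$. Their seminorms in $C^\infty(M)$ grow polynomially in $p$, and the functions $|e_\alpha|^2$ are bounded in $C^\infty(M_\delta)$.

Expanding the data of $w\in X(K)$ in Fourier series gives $w=\sum c_{\alpha\alpha'}\,e_\alpha\otimes\overline{e_{\alpha'}}$, with rapidly decreasing coefficients. Put
\[
d_\alpha=\frac12\sum_{\alpha'}\bigl(|c_{\alpha\alpha'}|+|c_{\alpha'\alpha}|\bigr),\qquad w^\sharp=\sum_\alpha d_\alpha\re(e_\alpha\otimes\overline{e_\alpha})\in X(\supp\chi).
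\]
Since $2|e_\alpha(f)e_{\alpha'}(f)|\le|e_\alpha(f)|^2+|e_{\alpha'}(f)|^2$, we have $\pm w\le w^\sharp$. Also $\sum d_\alpha\le4\|w\|$.

For (a), replace $d_\alpha$ by its supremum over $\mathcal B$, which is still rapidly decreasing.

For (b), note that the functions $[w^\sharp]=\sum d_\alpha|e_\alpha|^2$ with $\|w\|\le1$ form a bounded subset of $C^\infty(M_\delta)$. For small $\delta$ they are supported over a fixed compact subset of $Q$. Decreasing $\delta$, we obtain from Lemma \ref{Diagonal} a compact $K'\subset Q$ and a bounded family $r_w\in X(K')$ with $[r_w]=[w^\sharp]$ on $M_\delta$. By (a), all $r_w$ are dominated by one $w_*$. Take $v=w+w^\sharp-r_w$.
\end{proof}

The restriction on the norm can be removed by using rapid oscillations and a thinner slab.

\begin{lemma}\label{Local}
Let $K$ be a compact subset of a cube $Q$. There is $w_*\ge0$ in $X(Q)$ with the following property. If $h\in C^\infty(M)$ is real and supported in $\R\times K$, and $h=\partial_th=0$ on $\Sigma$, then there are $\delta>0$ and $v\in X(Q)$ with $v\ge-w_*$ and $[v]=h$ on $M_\delta$.
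\end{lemma}

\begin{proof}
Choose compact sets $K\subset K_1\subset K_2\subset K_3\subset Q$, each in the interior of the next. Take $w_*$ from Lemma \ref{Margin}(b) for $K_3$. It suffices to find $w\in X(K_3)$ with $\|w\|\le1$ and $[w]=h$ on some slab. Let $\delta_0$ be so small that $J(K_1)\cap M_{\delta_0}$ lies over $K_2$ and that Lemma \ref{Diagonal} applies to $K_2,K_3$. By openness there is $r\geq2$ such that every smooth function on $M_{\delta_0}$ which is supported over $K_2$ and small enough in $C^r$ is the diagonal of some $w'\in X(K_3)$ with $\|w'\|\le\frac12$.

We first match the time derivatives of $h$ on $\Sigma$ up to order $r$. Let $\chi\in C_0^\infty(Q)$ be real, supported in $K_1$ and equal to one on $K$. For $j\ge2$, an integer $\lambda\geq1$ and a real smooth $f$ supported in $K$, put $l=\lfloor j/2\rfloor$ and
\[
q(y,y')=\tfrac12\bigl(f(y)\chi(y')+\chi(y)f(y')\bigr)\,\lambda^{-2l}\sin^{2l}\bigl(\lambda(y^1-y'^1)\bigr).
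\]
Define $w^{(j)}\in X(K_1)$ by the data $w_{00}=q$ if $j$ is even and $w_{01}=w_{10}=q$ if $j$ is odd, the other data being zero. Then $\|w^{(j)}\|=O(\lambda^{-2l})$.

The field equation replaces $\partial_t^2$ by $g_{00}\,g_t^{ab}\partial_a\partial_b$ plus terms of lower order, and $q$ vanishes to order $2l$ on the diagonal. Hence only the principal terms contribute to $\partial_t^j[w^{(j)}]=\sum_i\binom ji[\partial_t^i\partial_{t'}^{j-i}w^{(j)}]$ on $\Sigma$. These are the terms with $i$ even if $j$ is even, and all terms if $j$ is odd. On $\Sigma$ we find
\[
\partial_t^i[w^{(j)}]=0\quad(i<j),\qquad\partial_t^j[w^{(j)}]=n_j\,(2l)!\,\bigl(g_{00}\,g_t^{11}\bigr)^l f ,
\]
with $n_j=2^{j-1}$ for even $j$ and $n_j=2^j$ for odd $j$. The higher time derivatives on $\Sigma$ are supported in $K$.

For $j=2,\dots,r$ in turn, choose $f$ to match the $j$-th derivative, and then $\lambda$ such that $\|w^{(j)}\|\le2^{-j}$. The remainder $h'=h-\sum_j[w^{(j)}]$ is $O(t^{r+1})$. If $\eta\in C_0^\infty(\R)$ equals one on $[-1,1]$, then $\eta(t/\delta)h'\to0$ in $C^r$ as $\delta\to0$. For small $\delta$ this function is therefore $[w']$ with $\|w'\|\le\frac12$. Take $w=w'+\sum_jw^{(j)}$.
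\end{proof}

Positive elements of $X$ can only raise the Wick square. To reach arbitrarily low temperatures we need a sufficiently cold state to start from. We obtain it by measurement and feedback, a mechanism which Hotta \cite{Hot} used to produce negative energy densities.

\begin{lemma}\label{Cooling}
For every real continuous function $\vartheta$ on $\Sigma$ there is a quasi-free Hadamard state with $\theta_\omega<\vartheta$ on $\Sigma$.
\end{lemma}

\begin{proof}
Let $\omega$ be a quasi-free Hadamard state and let $K$ be a compact subset of a cube $Q$. For real $f\in C_0^\infty(Q)$, the sharp-time field $\varphi(f)=\int_\Sigma f\phi$ belongs to the field algebra. These fields commute with each other, and $[\varphi(f),\phi(x)]=iv_f(x)$, where $v_f$ is the solution which vanishes on $\Sigma$ and has normal derivative $f$. The form $G(f,f')=\omega(\varphi(f)\varphi(f'))$ is a real scalar product. The function $\omega(\phi(x)\varphi(f))$ is smooth, and its restriction $Gf$ to $\Sigma$ is real.

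By the Hadamard condition, the kernel of $G$ near the diagonal is $(4\pi^2d^2)^{-1}(1+o(1))$, where $d$ is the distance in $\Sigma$. If $f\geq0$ approximates the Dirac measure at $y$ on the scale $\varepsilon$, then $Gf(y)$ and $G(f,f)$ are both comparable to $\varepsilon^{-2}$. So $Gf(y)^2/G(f,f)$ is unbounded. By compactness of $K$, orthonormalization and the Cauchy--Schwarz inequality, there are finitely many $G$-orthonormal $f_j$ for which $\sum_j(Gf_j)^2$ exceeds any given constant on $K$.

Let $\chi\in C_0^\infty(Q)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $K$, and let $u_j$ be the solution with data $(\chi\,Gf_j,0)$. Adjoin independent oscillators $(q_j,p_j)$ in their ground states, so that $\langle q_j^2\rangle=\frac12$, and set
\[
\phi'=\Bigl(\phi-\sum_jv_{f_j}\,p_j\Bigr)-\sum_ju_j\,\bigl(\varphi(f_j)+q_j\bigr).
\]
The operators $\varphi(f_j)+q_j$ commute with each other and with the first bracket. Hence $\phi'$ has the same commutator as $\phi$, and it solves the field equation. Its two-point function is positive. It differs from $\omega_2$ by a smooth function which vanishes when both arguments are outside $J(\overline Q)$. It therefore defines a quasi-free Hadamard state $\omega'$. On $\Sigma$ we have
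\[
\theta_{\omega'}-\theta_\omega=-\bigl(2\chi-\tfrac32\chi^2\bigr)\sum_j(Gf_j)^2 .
\]
This is nowhere positive, and on $K$ it is as negative as we wish.

Apply this construction successively to $\supp\chi_n\subset Q_n$. The two-point functions become stationary on each compact subset of $M\times M$, and their limit defines the required state.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Main}
Let $\Sigma$ be a smooth spacelike Cauchy surface of $(M,g)$, compact or not, and let $\theta>0$ be a smooth function defined near $\Sigma$. There are a quasi-free Hadamard state $\omega$ on $M$ and an open neighbourhood $\mathcal O$ of $\Sigma$ such that $\omega$ is $\T^\circ$-thermal and $\theta_\omega=\theta$ in $\mathcal O$. Moreover, the following statements are equivalent.
\begin{enumerate}
\item The function $\theta$ solves \eqref{TempEq} near $\Sigma$.
\item Some Hadamard state is $\T^{(2)}$-thermal, with Wick square $\theta$, near $\Sigma$.
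\item Some quasi-free Hadamard state is $\T^\infty$-thermal, with sharp temperature $c_0^{-1}(\theta)$, near $\Sigma$.
\end{enumerate}
In particular, $\T^\infty$-thermal states always exist near $\Sigma$. Their temperature $T>0$ and its normal derivative on $\Sigma$ can be prescribed as arbitrary smooth functions.
\end{theorem}

\begin{proof}
After shrinking its domain, extend $\theta$ smoothly to $M$. For each $n$, let $w_n\ge0$ be the element given by Lemma \ref{Local} for $\supp\chi_n\subset Q_n$. By Lemmas \ref{Radiation}(ii) and \ref{Diagonal}, there are $\delta_n>0$ and a bounded family $r_{n,\lambda}$, with data in a fixed compact subset of $Q_n\times Q_n$, such that
\[
z_{n,\lambda}=\gamma_{n,\lambda}-r_{n,\lambda}\quad\text{satisfies}\quad[z_{n,\lambda}]=0\text{ on }M_{\delta_n}\text{ for all }\lambda .
\]
By Lemma \ref{Margin}(a) there is $w_n'\ge0$ in $X(Q_n)$ with $z_{n,\lambda}\ge-w_n'$ for all $\lambda$. The sum $w_*=\sum_n(w_n+w_n')$ is locally finite.

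Lemma \ref{Cooling} gives a state $\omega_0$ for which $\theta-\theta_{\omega_0}-[w_*]$ is positive on $\Sigma$. Let $u$ be the solution of $Pu=0$ with the same Cauchy data as the square root of this function. Then
\[
h=\theta-\theta_{\omega_0}-[w_*]-u^2
\]
satisfies $h=\partial_th=0$ on $\Sigma$. After decreasing the $\delta_n$, Lemma \ref{Local} gives $v_n\in X(Q_n)$ with $v_n\ge-w_n$ and $[v_n]=\chi_nh$ on $M_{\delta_n}$. It is essential here that $w_n$ does not depend on $h$.

The complement of $\bigcup_n\bigl(J(\overline Q_n)\cap\{|t|\ge\delta_n\}\bigr)$ is open by local finiteness, and it contains $\Sigma$. Choose an open neighbourhood $\mathcal O$ of $\Sigma$ whose closure $F$ lies in this complement and in the set where $\theta$ has its original values. The sets $F\cap J(\overline Q_n)$ are compact. On $F$ we have $[v_n]=\chi_nh$ and $[z_{n,\lambda}]=0$ for every $n$, because all these functions vanish outside $J(\overline Q_n)$. Hence the state
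\[
\omega_1=\omega_0+\Bigl(u\otimes u+w_*+\sum_nv_n\Bigr)
\]
has Wick square $\theta$ on $F$.

Apply Lemma \ref{Heating} to $\omega_1$. The resulting $z$ has $[z]=0$ on $F$. Since $\sum_k\mu_{n,k}\le1$, the total term added to $\omega_0$ is
\[
u\otimes u+\sum_n(w_n+v_n)+\sum_n\Bigl(w_n'+\sum_k\mu_{n,k}\,z_{n,\lambda_{n,k}}\Bigr)\ge0 .
\]
We thus obtain a quasi-free Hadamard state $\omega$ with $\theta_\omega=\theta$ and $\ee_N(\omega)\in\Omega_N$ on $F$ for all $N$. Observation \ref{Criterion} gives the first assertion and the implication $1\Rightarrow3$. The implication $3\Rightarrow2$ is immediate, and $2\Rightarrow1$ was noted in section \ref{Obs}. Finally, \eqref{TempEq} is a linear wave equation with smooth coefficients and source, so it can be solved for arbitrary smooth Cauchy data.
\end{proof}

\quad

One may ask whether Theorem \ref{SlabThm} remains true with the trace of $\epsilon_2$ included, and Theorem \ref{Main} with the traces of higher order included. Both questions have a negative answer. Consider the massless, conformally coupled field on the Einstein static universe $\R\times S^3$ of unit radius, where $P=\partial_t^2-\Delta+1$. We define the $\epsilon_k$ by point splitting as in \eqref{Balanced}, with no terms added.

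\begin{proposition}\label{ESU}
\emph{(a)} For an open interval $I$, there is a Hadamard state which is $\T^{(2)}$-thermal in $I\times S^3$ if and only if $I$ has length at most $\pi/2$.

\emph{(b)} No Hadamard state is $\{\epsilon_2,\epsilon_4\}$-thermal on all of $\{0\}\times S^3$.
\end{proposition}

\begin{proof}
Let $s=t-t'$ and let $d$ be the distance on $S^3$. With the usual $i0$ prescription, the parametrix and the two-point function of the ground state are
\[
H=\frac{d/\sin d}{4\pi^2(d^2-s^2)}\,,\qquad\frac1{8\pi^2(\cos s-\cos d)}\,.
\]
Here $H$ is an exact solution near the diagonal, so $U=0$ and $V=1$. The ground state has Wick square $-1/(48\pi^2)$.

(a) By \eqref{TempEq}, the spatial mean $\bar\theta$ of the Wick square satisfies $\bar\theta''+4\bar\theta=0$ on $I$. It is also positive, which bounds the length of $I$ by $\pi/2$.

For the converse, let $\Pi_n$ be the kernel of the projection onto the eigenspace of $1-\Delta$ with eigenvalue $n^2$, rescaled to equal one on the diagonal. Add to the ground state the positive element
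\[
\frac1{96\pi^2}\bigl(2\cos t\cos t'+\cos(ns)\,\Pi_n\bigr).
\]
The resulting state has $\theta=\cos(2t)/(96\pi^2)$, which solves \eqref{TempEq} and is positive for $|t|<\pi/4$. Its thermal energy tensor is isotropic and trace-free, and the $00$-component is $n^2/(96\pi^2)+O(1)$ uniformly in $t$. On the other hand, mix the KMS states with $T^2=12\theta$ and fixed $u^0$ uniformly over directions. This gives an isotropic trace-free tensor with $00$-component $\frac{\pi^2}{90}T^4(4(u^0)^2-1)$. For large $n$ the two tensors agree for a suitable $u^0\ge1$, at each $|t|<\pi/4$. Time translation gives the other intervals.

(b) Let $W$ be the average of $\omega_2-H$ over $SO(4)$. It is a smooth solution in each variable, and it depends only on $\bar t=(t+t')/2$, $s$ and $d$. The Laplacians in the two variables agree on $W$, so the two field equations read
\[
\partial_{\bar t}\partial_sW=0,\qquad(\partial_s^2-\Delta)W=-\bigl(\tfrac14\partial_{\bar t}^2+1\bigr)W .
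\]
It follows that $\partial_s^2(\partial_s^2-\Delta)W=-\partial_s^2W$. At coinciding points, this says that $g^{\mu\nu}\omega(\epsilon_{\mu\nu00})$ and $\omega(\epsilon_{00})$ have the same spatial mean. By \eqref{Planck}, thermality would make the first vanish and the second positive at every point.
\end{proof}

\section{Conclusion}

For the Klein Gordon field, LTE in open regions requires no symmetry of the spacetime and no restriction to finitely many observables. Near a Cauchy surface, the temperature fields of LTE states are exactly those given by positive solutions of \eqref{TempEq}. In particular, $\T^{(2)}$-thermal states exist around every point of every globally hyperbolic spacetime, with no unboundedness assumption.

The reference states we use have a sharp temperature but are mixtures over rest frames, and for the full infinite sets the mixing measures need not have compact support. We have not treated sharp rest frames, which are known to be very restrictive even in flat spacetime \cite{Buc,GPV}. The neighbourhood in Theorem \ref{Main} depends on $\theta$, and we have no general description of the largest possible one. Finally, our results in curved spacetime use the linear field equation, and a model-independent version of them remains open.

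\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{Radiation}]
We drop the index $n$. Write $g_{00}P=\partial_t^2+r\partial_t+A(t)$, where $r$ is a function and $A(t)$ is a differential operator on $\Sigma$ with principal symbol $\kappa^2$, $\kappa=\sqrt{g_{00}}\,|p|_{g_t}$. Solving for the symbol order by order gives a smooth family of classical pseudodifferential operators $B(t)$, with principal symbol $\kappa$, such that $i\partial_tB-B^2+irB+A$ is smoothing; cf.\ \cite{Ger}. We cut off the kernel of $B(0)$ near the diagonal, so that it maps functions supported in $\supp\chi$ to functions supported in a compact $K\subset Q$ containing $\supp\chi$.

Let $u_p$ be the solution with data $(\chi e^{ip\cdot y},\,iB(0)\chi e^{ip\cdot y})$. Take $0\le\psi\in C_0^\infty(\R^3\setminus\{0\})$, positive on the unit sphere, and put
\[
\gamma_\lambda=(2\pi\lambda)^{-3}\re\int\psi(p/\lambda)\,u_p\otimes\overline{u_p}\;d^3p .
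\]
Positivity and (i) are clear.

On a compact time interval containing $0$, all $u_p$ are supported in one compact set. Changing the manifold and the coefficients away from this set, we may assume that $\Sigma$ is compact. We equip it with a density which is $d^3y$ near $\supp\chi$. Let $E(t)$ solve $\partial_tE=iBE$, $E(0)=1$. By energy estimates, $u_p(t)=E(t)\chi e^{ip\cdot y}+O(|p|^{-\infty})$ in $C^\infty$. Up to $O(\lambda^{-\infty})$, $\gamma_\lambda$ is therefore the real part of the kernel of
\[
\lambda^{-3}E(t)\,\Psi_\lambda\,E(t')^*,\qquad\Psi_\lambda=\chi\,\psi(D/\lambda)\,\chi .
\]
For every real $\nu$, the operators $\lambda^\nu\Psi_\lambda$ form a bounded set of pseudodifferential operators of order $\nu$.

The operator $E(t)$ is an elliptic Fourier integral operator of order zero associated with the null geodesic flow. We use Egorov's theorem \cite[Ch.\ VIII]{Tay} in the following form. The map $\Psi\mapsto E(t)\Psi E(t)^*$ sends bounded sets of operators of order $\nu$ to bounded sets of smooth families of operators of order $\nu$. Up to a remainder which is bounded of order $\nu-1$, the symbol is transported along the flow and multiplied by a positive function homogeneous of degree zero.

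Let $L,L'$ be real differential operators on $M$ whose orders add up to $j\geq0$, and let $l,l'$ be their principal parts, regarded as polynomials. A time derivative of $E(t)$ amounts to left multiplication by $iB(t)$. So, at equal times, $L\otimes L'$ applied to the kernel of $E(t)\Psi_\lambda E(t')^*$ is the kernel of a pseudodifferential operator. Its diagonal is $(2\pi)^{-3}$ times the integral of its local symbol over $p$.

The remainder in this symbol is $O(\lambda^{-\nu}(1+|p|)^{\nu+j-1})$ for every $\nu$, together with all its derivatives in $x=(t,y)$. We use $\nu=0$ for $|p|\le\lambda$ and $\nu=-j-3$ for $|p|\ge\lambda$, and find that its integral is $O(\lambda^{j+2})$. Rescaling $p$ in the principal term gives
\[
[(L\otimes L')\gamma_\lambda](x)=\lambda^j\re\int l(x,i\hat p)\,l'(x,-i\hat p)\,\varrho(x,p)\,d^3p+O(\lambda^{j-1})\quad\text{in }C^\infty .
\]
Here $\hat p=\kappa\,dt+p\cdot dy$ is null, and $\varrho\ge0$ is a positive multiple of the function $\chi^2\psi$ transported along the flow.

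The case $j=0$ gives (ii). Applied to \eqref{Balanced}, the formula gives the convergence in (iii), with
\[
b_k(x)=\int\hat p^{\,[k]}\,\varrho(x,p)\,d^3p\in C_k .
\]
Suppose that a null geodesic through $x$ meets $\{\chi\ne0\}$. Then $\varrho(x,\cdot)>0$ on an open set. If $b_k(x)$ were a boundary point of $C_k$, there would be a functional $f\ne0$, non-negative on $C_k$, with $f(b_k(x))=0$. The polynomial $f(\hat p^{\,[k]})$ would vanish on an open part of the forward null cone, hence on all of it. This is impossible, since these tensors span $\mathcal H_k$.
\end{proof}

The remaining proof uses progressing waves \cite{Fri}. They also appear in the dual problem of recovering a time-dependent potential in the wave equation, for instance in \cite{NOS,FO}.

\begin{proof}[Proof of Lemma \ref{Diagonal}]
Regard the cube as a subset of $\R^3$. Change the metric and the potential outside $\R\times K'$ so that $P$ becomes the flat wave operator for $y$ outside the cube. We work on $S=[-2\delta,2\delta]\times\R^3$, and extend $h$ smoothly to $S$, with support over $K$ and with $h=0$ for $t\le-3\delta/2$. Let $G_\pm f$ be the solution of $Pu=f$ with zero data at $t=\mp2\delta$.

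For small $\delta$, the method of characteristics gives a smooth $\tau$ on $S$ with $\nabla\tau$ null, $\partial_t\tau>0$ and $\tau(0,y)=y^1$. It is non-decreasing along future directed causal curves. The transport operator
\[
\mathcal L=2\nabla^\mu\tau\,\nabla_\mu+(\Box\tau)
\]
is tangent to the level sets of $\tau$ and transversal to those of $t$.

\emph{Step 1.} For each smooth $a$ on $S$ there are solutions $u_s$ of $Pu_s=0$, jointly smooth in $s\in\R$ and $x\in S$, with $u_s=a$ on $\{\tau=s\}$.

To see this, put $a_0=a$ and solve $\mathcal La_j=-Pa_{j-1}$ for $j\geq1$, with zero values at $t=-2\delta$. By Borel's lemma there is a smooth $\tilde u_s(x)$ with Taylor series $\sum_ja_j(x)(\tau(x)-s)^j/j!$ at $s=\tau(x)$, supported where $x\in J^+(\supp a)$. Then $P\tilde u_s$ vanishes to infinite order at $\tau=s$. With $\Theta$ the Heaviside function, set
\[
u_s=\tilde u_s-G_+\bigl(\Theta(\tau-s)P\tilde u_s\bigr)-G_-\bigl(\Theta(s-\tau)P\tilde u_s\bigr).
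\]
The two corrections are smooth, and they are supported in $\{\tau\ge s\}$ and $\{\tau\le s\}$ respectively. This proves the claim. The construction also shows that $\supp u_s\subset J^-(J^+(\supp a))$. If $a=0$ for $t\le-3\delta/2$, then $u_s=0$ wherever $t\le-3\delta/2$ and $\tau\ge s$.

For any smooth function $e$ on $\R$ and any constant $s_0$, direct differentiation gives
\begin{equation}\label{Superposition}
P\int_{s_0}^{\tau(x)}e(s)\,u_s(x)\,ds=e(\tau)\,\mathcal La .
\end{equation}
Here we used that $\nabla\tau$ is null, so that $\nabla^\mu\tau\nabla_\mu u_s=\nabla^\mu\tau\nabla_\mu a$ on $\{\tau=s\}$.

\emph{Step 2.} Let $a_*>0$ solve $\mathcal La_*=0$ with $a_*=1$ at $t=-2\delta$, and let $b_s$ be the family belonging to $a_*$. Given a real smooth $f$ supported in $J^+(\supp h)$, solve $\mathcal La=f$ with zero initial values, and let $u_s$ be the family belonging to $a$. All $u_s$ are supported in the compact set $Z=J^-(J^+(\supp h))\subset S$. Fix $s_0<\min_Z\tau$ and put
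\[
w(x,x')=\int_{s_0}^{\tau(x')}u_s(x)\,b_s(x')\,ds .
\]
This function is smooth. It is a solution in $x$, and by \eqref{Superposition} also in $x'$.

Cut off $b_s$ smoothly in $s$ outside $[s_0,\max_Z\tau]$ and take the Fourier transform. On this interval, $b_s=\int\hat b_\sigma e^{i\sigma s}d\sigma$, with $\hat b_\sigma$ rapidly decreasing in $C^\infty(S)$. The integral in \eqref{Superposition} vanishes for $t\le-3\delta/2$, so it equals $G_+(e(\tau)f)$. Therefore
\[
[w]=\int\hat b_\sigma\,G_+(e^{i\sigma\tau}f)\,d\sigma,\qquad P[w]=a_*f+\mathcal Kf,
\]
where
\[
\mathcal Kf=\int\bigl(2\nabla^\mu\hat b_\sigma\,\nabla_\mu+(\Box\hat b_\sigma)\bigr)\,G_+(e^{i\sigma\tau}f)\,d\sigma .
\]

\emph{Step 3.} The operator $\mathcal K$ preserves reality and support in $J^+(\supp h)$, and it is of Volterra type. Indeed, let $|f|_r(t)=\sum_{j\le r}\|\partial_t^jf(t)\|_{H^{r-j}}$. For $f$ with this support, the energy estimate reads
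\[
|G_+f|_{r+1}(t)\le C_r\int_{-2\delta}^t|f|_r(t')\,dt' .
\]
Multiplication by $e^{i\sigma\tau}$ costs a factor $O((1+|\sigma|)^r)$, which is absorbed by the decay of $\hat b_\sigma$. Hence
\[
|a_*^{-1}\mathcal Kf|_r(t)\le C_r'\int_{-2\delta}^t|f|_r(t')\,dt' .
\]
The $j$-th power of $a_*^{-1}\mathcal K$ therefore has norm at most $(4\delta C_r')^j/j!$ with respect to $\sup_t|\cdot|_r$, for every $r$. So the series
\[
f=\sum_{j\ge0}(-a_*^{-1}\mathcal K)^j\,a_*^{-1}Ph
\]
converges in $C^\infty(S)$. For this $f$ we have $P[w]=Ph$. Both $[w]$ and $h$ vanish near $t=-2\delta$, so $[w]=h$.

\emph{Step 4.} As $\delta\to0$, the spatial projection of $J(Z)\subset S$ lies in arbitrarily small neighbourhoods of $K$, uniformly in $h$. Multiply the Cauchy data of $w$ at $t'=0$ by a fixed cutoff in $y'$ which equals one near $K$ and is supported in $\inter K'$. For small $\delta$ this does not change $w$ on $Z\times Z$, and $w$ still vanishes for $x\notin Z$. So $[w]$ is unchanged. Again for small $\delta$, the new $w$ is supported over $\inter K'$ in both variables throughout $S$, where $P$ was not modified. Extend it to $M\times M$ by its Cauchy data and symmetrize. The result lies in $X(K')$ and has diagonal $h$ on $M_\delta$.
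\end{proof}

\end{document}
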